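# A short proof that minimal non-embedded quasi-complete intersection ideals exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin, Şega and Vraciu constructed an artinian local ring with $\mathfrak m^4=0$ and a two-generated quasi-complete intersection ideal that is minimal and not embedded. Their proof uses computer algebra and the homotopy Lie algebra. We give a short proof by hand, over every field, using a new example with the same Hilbert series. The example extends to any number of generators.

## 1. Introduction

Local rings are commutative and noetherian. Let $I$ be a proper ideal of a local ring $(R,\mathfrak m)$, and let $E$ be the Koszul complex on a generating set of $I$.

- $I$ is a *quasi-complete intersection* (q.c.i.) ideal if $H_1(E)$ is free over $R/I$ and the natural map $\bigwedge H_1(E)\to H(E)$ is bijective.
- A q.c.i. ideal is *minimal* if it properly contains no nonzero q.c.i. ideal.
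- A q.c.i. ideal $I$ is *embedded* if $R/I$ has finite complete intersection dimension [AGP]. This means that there is a flat local homomorphism $R\to R'=Q/\mathfrak a$, with $Q$ local and $\mathfrak a$ generated by a regular sequence, such that $\operatorname{pd}_Q(R'/IR')<\infty$.

### Known results

Rodicio conjectured that every q.c.i. ideal is embedded. Avramov, Henriques and Şega gave a principal counterexample [AHS, Theorem 3.5]. Kustin, Şega and Vraciu then found a minimal, non-embedded q.c.i. ideal in an artinian ring with $\mathfrak m^4=0$, generated by two elements that are linearly independent modulo $\mathfrak m^2$ [KSV, Theorem 2].

Kustin and Şega [KS] later explained the q.c.i. property of that ideal by base change from nested complete intersections, using a rigidity theorem for Tate complexes. I know of no proof of the full theorem other than the original one.

### What is new

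We prove [KSV, Theorem 2] with a different ring. Like the original, it is defined over every field, has a quadratic Gröbner basis, and has Hilbert series $1+5t+7t^2+3t^3$.

**Theorem A.** *Let $k$ be any field, and set*
$$R=\frac{k[u,x,y,a,b]}{\big(x^2-ay,\ \ y^2-bx,\ \ (u-x)a,\ \ u^2,\ ub,\ a^2,\ ab,\ b^2\big)} .$$
*Then $R$ is an artinian local ring with $\mathfrak m^4=0$. The elements $x,y$ are linearly independent modulo $\mathfrak m^2$, and $I=(x,y)$ is a minimal, non-embedded, non-principal q.c.i. ideal.*

Each of the three main parts of the original proof is replaced by a short argument.

| Property | Proof in [KSV] | Proof here |
|---|---|---|
| q.c.i. | Comparison of bases of cycles and boundaries, of ranks 20 and 12, recorded as a Macaulay2 computation | One annihilator and an Euler characteristic |
| Minimal | A factorization criterion resting on [AHS, Theorem 5.3], and a Macaulay2 ideal containment in seven variables | One product of two linear forms |
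| Not embedded | The homotopy Lie algebra through degree 3, its center in degree 2, and theorems of [AS] and [AGP] | Two linear syzygies and Tate's resolution |

Beyond textbook material, the proof uses only Tate's 1957 construction of resolutions. It occupies Sections 2 and 3.

Section 4 is not needed for Theorem A. It extends the example to $n$ generators for every $n\ge2$, which appears to be new. It also gives short proofs of the other two theorems in the introduction of [KSV].

## 2. Two lemmas

The first lemma is standard (compare [KSV, Lemma 1.5]).

**Lemma 1.** *Let $J\neq0$ be a q.c.i. ideal of an artinian local ring $(R,\mathfrak m)$, and let $E$ be the Koszul complex on a minimal generating set $f_1,\dots,f_r$ of $J$. Then $H_1(E)$ has rank $r$, and there is $d\in\mathfrak m^r$ with $(0:J)=dR$ and $(0:d)=J$.*

*Proof.* We have $H_r(E)=(0:J)\ne0$ and $H_{r+1}(E)=0$, so $H_1(E)$ has rank $r$. Choose $r$ cycles representing a basis. Their coefficients lie in $\mathfrak m$, because the $f_i$ are minimal generators. Their product is a basis of $H_r(E)$ over $R/J$, so we can take $d$ to be the determinant of the coefficient matrix. ∎

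We use two results of Tate [T, Theorems 1 and 2]. All DG algebras are strictly graded-commutative.

**(T1)** Every quotient $Q/\mathfrak a$ of a noetherian ring $Q$ has a $Q$-free resolution $L$ that is a DG algebra with $L_0=Q$. (For Theorem A we need only the Koszul complex of a regular sequence.)

**(T2)** Let $K$ be a DG algebra whose homology is the exterior algebra over $H_0(K)$ on the classes of degree-one cycles $\zeta_1,\dots,\zeta_h$. Adjoin divided power variables $w_1,\dots,w_h$ of degree two, with $\partial w_i^{(j)}=\zeta_iw_i^{(j-1)}$. Then the homology of $K\langle w_1,\dots,w_h\rangle$ is $H_0(K)$, concentrated in degree zero.

The next proof uses Gulliksen's idea of detecting infinite projective dimension by divided powers [GL, 1.4.9]. For regular $Q$, compare [AHS, Theorem 5.3] and [KSV, Proposition 1.9].

**Lemma 2.** *Let $(Q,\mathfrak n)$ be a local ring. Let $J=(f_1,\dots,f_r)$ be a q.c.i. ideal of $Q/\mathfrak a$, with quotient ring $S$ and Koszul complex $E$, where $\partial e_i=f_i$. Let $\sum g_ie_i$ be a cycle whose class belongs to an $S$-basis of $H_1(E)$. Suppose that $F_i,G_i\in\mathfrak n$ lift $f_i,g_i$, and that*
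$$\textstyle\sum G_iF_i\in\mathfrak n\mathfrak a .$$
*Then $\operatorname{pd}_QS=\infty$.*

*Proof.* Take $L$ as in (T1), and let $K$ be the tensor product of $L$ with the Koszul complex on $F_1,\dots,F_r$ over $Q$. The natural map $K\to E$ is a quasi-isomorphism of DG algebras.

By hypothesis, $\sum G_iF_i=\partial t$ for some $t\in\mathfrak nL_1$. The given class is therefore represented by the cycle
$$\zeta_1=\textstyle\sum G_ie_i-t\in\mathfrak nK_1 .$$
Extend it to cycles $\zeta_1,\dots,\zeta_h$ representing a basis of $H_1(K)$. By (T2), $T=K\langle w_1,\dots,w_h\rangle$ is a $Q$-free resolution of $S$.

For every $j\geq 1$, the element $w_1^{(j)}$ is a cycle of $T/\mathfrak nT$, since $\zeta_1\in\mathfrak nT$. It is not a boundary there, since $\partial T\subseteq\mathfrak nT+K_{\ge1}T$. Hence $\operatorname{Tor}^Q_{2j}(S,Q/\mathfrak n)\ne0$ for all $j$. ∎

## 3. Proof of Theorem A

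### Step 1. A basis of $R$

Use the degree reverse lexicographic order with $u>x>y>a>b$. The leading terms of the eight relations are $x^2$, $y^2$ and the six quadratic monomials in $u,a,b$.

In Buchberger's criterion we may skip pairs of monomials and pairs with coprime leading terms. The remaining pairs consist of $(u-x)a$ and a monomial. Up to sign, their S-polynomials are $xa^2$, $xab$ and $uxa$. The first two reduce to zero at once, and $uxa\to x^2a\to a^2y\to0$. So the relations form a Gröbner basis.

Put $V=ku\oplus ka\oplus kb$. The standard monomials are the sixteen products $\{1,x,y,xy\}\cdot\{1,u,a,b\}$, so
$$R_1=kx\oplus ky\oplus V,\qquad R_2=kxy\oplus xV\oplus yV,\qquad R_3=xyV,\qquad R_4=0 .$$
These spaces have dimensions $5,7,3,0$. Thus $\mathfrak m^4=0$, the elements $x,y$ are independent modulo $\mathfrak m^2$, and $I$ is not principal. The ring $S=R/I=k[u,a,b]/(u,a,b)^2$ has length $4$.

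### Step 2. Annihilators

**(i)** *A nonzero element of $kx+ky$ annihilates no nonzero element of $R_1$.*

Let $\alpha,\beta,\gamma,\delta\in k$ with $(\alpha,\beta)\neq(0,0)$, and let $v\in V$. Then
$$(\alpha x+\beta y)(\gamma x+\delta y+v)=(\alpha\delta+\beta\gamma)\,xy+x(\alpha v+\beta\delta\, b)+y(\beta v+\alpha\gamma\, a).$$
If this is zero, then all three parentheses on the right vanish. Eliminating $v$ gives $\beta^2\delta\, b=\alpha^2\gamma\, a$. Hence $\beta\delta=\alpha\gamma=0$, and so $v=0$. Since also $\alpha\delta+\beta\gamma=0$, the product $(\alpha x+\beta y)(\gamma x+\delta y)$ vanishes in the polynomial ring. Thus $\gamma=\delta=0$.

**(ii)** *We have $(0:I)=xyR$ and $(0:xy)=I$.*

Since $bV=0$, we have $y^2V=0$. Also $x^2y=ay^2=0$ and $xy^2=bx^2=aby=0$. So $(0:I)$ contains $xyR=kxy\oplus R_3$.

The ideal $(0:I)$ is homogeneous, and by (i) it is zero in degrees at most one. Suppose that $xv+yv'\in(0:I)$ with $v,v'\in V$. Multiplying by $y$ gives $xyv=0$, so $v=0$. Multiplying by $x$ then gives $v'=0$. This proves $(0:I)=xyR$.

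Finally, $xyR$ and $R/I$ both have length $4$, so $(0:xy)=I$.

### Step 3. $I$ is q.c.i.

In the Koszul complex $E$ on $x,y$, consider the cycles
$$z_1=xe_1-ae_2,\qquad z_2=ye_2-be_1 .$$
Their product is $(xy-ab)e_1e_2=xy\,e_1e_2$. By (ii), it is a basis of $H_2(E)$ over $S$.

The classes $[z_1],[z_2]$ are therefore linearly independent over $S$, as one sees by multiplying a relation by $[z_2]$ and by $[z_1]$. The Euler characteristic of $E$ is zero, so
$$\dim_kH_1(E)=\dim_kH_0(E)+\dim_kH_2(E)=2\dim_kS .$$
Hence $[z_1],[z_2]$ is a basis of $H_1(E)$, and $I$ is q.c.i.

### Step 4. $I$ is minimal

Let $J\subseteq I$ be a nonzero q.c.i. ideal, and take $r$ and $d\in\mathfrak m^r$ as in Lemma 1. As in [KSV], we begin by comparing annihilators. Since $xy\in(0:J)$, we can write $xy=cd$ with $c\in R$. If $c$ is a unit, then $J=(0:d)=(0:xy)=I$, as required.

Suppose instead that $c\in\mathfrak m$. Since $xy\notin\mathfrak m^3$, we get $d\notin\mathfrak m^2$. So $r=1$, say $J=(f)$.

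As $fd=0$, the linear parts of $f$ and $d$ have product zero. The first lies in $kx+ky$ and the second is nonzero, so (i) gives $f\in\mathfrak m^2$. Hence $\mathfrak m^2\subseteq(0:f)=dR$. Since $d\notin\mathfrak m^2$, it follows that $\mathfrak m^2=d\,\mathfrak m$. Then $\mathfrak m^2$ is generated by five elements, which contradicts $\dim_kR_2=7$.

### Step 5. $I$ is not embedded

Let $R\to R'=Q/\mathfrak a$ be a flat local homomorphism, where $(Q,\mathfrak n)$ is local and $\mathfrak a$ is generated by a regular sequence. Lift the images of $u,x,y,a,b$ to $U,X,Y,A,B\in\mathfrak n$. The following identities hold in $Q$, and every expression in square brackets lies in $\mathfrak a$:
$$B\,[U^2]-U\,[UB]=0,$$
$$A\,[X^2-AY-U^2]+(U+X)\,[(U-X)A]+Y\,[A^2]=0 .$$

Read them in $M=\mathfrak a/\mathfrak a^2$. This module is free over $R'$, hence flat over $R$, so
$$\mathfrak mM/\mathfrak m^2M\cong(\mathfrak m/\mathfrak m^2)\otimes_k(M/\mathfrak mM).$$
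Consequently, if $\sum\ell_i\mu_i=0$ with $\mu_i\in M$, and the $\ell_i\in\mathfrak m$ are independent modulo $\mathfrak m^2$, then every $\mu_i$ lies in $\mathfrak mM\subseteq\mathfrak n\mathfrak a/\mathfrak a^2$.

The forms $b,u$ are independent, and so are $a,\,u+x,\,y$. Thus $U^2$ and $X^2-AY-U^2$ lie in $\mathfrak n\mathfrak a$. Adding them gives
$$X\cdot X-A\cdot Y\in\mathfrak n\mathfrak a .$$

By flatness, $H(E\otimes_RR')=H(E)\otimes_RR'$. So $IR'$ is q.c.i., and the class of $z_1=xe_1-ae_2$ belongs to a basis of its first Koszul homology. Lemma 2 now gives $\operatorname{pd}_Q(R'/IR')=\infty$. Hence $I$ is not embedded, and Theorem A is proved. ∎

## 4. Complements

### 4.1. Any number of generators

**Theorem B.** *For every field $k$ and every $n\ge2$, there is an artinian local $k$-algebra with $\mathfrak m^{n+2}=0$ that has a minimal, non-embedded q.c.i. ideal generated by $n$ elements linearly independent modulo $\mathfrak m^2$.*

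*Proof.* Let $P=k[u,x_1,\dots,x_n,a_1,\dots,a_n]$, with indices read modulo $n$. Let $\mathfrak c$ be generated by

- the quadrics $q_i=x_i^2-a_ix_{i+1}$ for $1\le i\le n$,
- the quadric $(u-x_1)a_1$, and
- all quadratic monomials in $u,a_1,\dots,a_n$ other than $ua_1$.

Put $R=P/\mathfrak c$ and $I=(x_1,\dots,x_n)$. As in Step 1, the only S-polynomials to check are $ux_1a_1$ and the $x_1a_1a_j$, and they reduce to zero. So the squarefree monomials in the $x_i$, multiplied by $1,u,a_1,\dots,a_n$, form a basis of $R$. In particular $\mathfrak m^{n+2}=0$.

*The ideal is q.c.i.* Let $E$ be the Koszul complex on the $x_i$, and consider the cycles $z_i=x_ie_i-a_ie_{i+1}$. For each $R$-module $M$, multiplication by products of the $z_i$ gives a natural map
$$\lambda_M:\ \textstyle\bigwedge(k^n)\otimes_k(M/IM)\longrightarrow H(E\otimes_RM).$$
We must show that $\lambda_R$ is bijective.

Let $N=(a_1,\dots,a_n)R$. Both $N$ and $R/N$ are killed by the $a_i$. Both are free over $C=k[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, with bases $a_1,\dots,a_n$ and $1,u$ respectively. By the Künneth formula, the Koszul homology of $C$ is the exterior algebra on the classes $[x_ie_i]$. So $\lambda_N$ and $\lambda_{R/N}$ are bijective.

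In particular, $H(E)\to H(E\otimes R/N)$ is onto. Hence
$$0\to H(E\otimes N)\to H(E)\to H(E\otimes R/N)\to0$$
is exact. The maps $\lambda$ compare this sequence with its degree-zero part tensored with $\bigwedge(k^n)$. By the five lemma, $\lambda_R$ is bijective.

*It is not embedded.* Step 5 applies unchanged, with $(x,y,a,b)=(x_1,x_2,a_1,a_2)$.

*It is minimal.* Let $J\subseteq I$ be a nonzero q.c.i. ideal with minimal generators $f_1,\dots,f_r$. Their linear parts span a space $W\subseteq\langle x_1,\dots,x_n\rangle$ of dimension at most $r$. By Lemma 1, the first Koszul homology has a basis represented by $r$ cycles $\sum_ig_{ij}e_i$, with $g_{ij}\in\mathfrak m$.

Write $R=Q/\mathfrak a$, where $(Q,\mathfrak n)$ is the power series ring in the variables of $P$. Then $\mathfrak n\mathfrak a=\mathfrak a\cap\mathfrak n^3$, because $\mathfrak a$ is generated by quadrics. Choose lifts $F_i,G_{ij}\in\mathfrak n$, and apply Lemma 2 to each nontrivial $k$-linear combination of the $r$ cycles. Since $Q$ is regular, it shows that the quadratic parts of the $r$ elements $\sum_iG_{ij}F_i$ are linearly independent. They span an $r$-dimensional space $D\subseteq\mathfrak c_2\cap WP$.

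Setting all $x_i=0$ shows that $D\subseteq\langle q_1,\dots,q_n\rangle$. Let $\Sigma$ be the set of indices $i$ such that $q_i$ occurs in some element of $D$. Applying $\partial/\partial a_i$ to such an element gives $x_{i+1}\in W$. Thus $r\le|\Sigma|\le\dim W\le r$, and so
$$D=\langle q_i: i\in\Sigma\rangle,\qquad W=\langle x_{i+1}:i\in\Sigma\rangle .$$
For $i\in\Sigma$ we now have $x_i^2=q_i+a_ix_{i+1}\in WP$. Hence $x_i\in W$, that is, $i-1\in\Sigma$. So $\Sigma$ contains every index, and $W=\langle x_1,\dots,x_n\rangle$. Therefore $I=J+\mathfrak mI$, and $J=I$ by Nakayama's lemma. ∎

### 4.2. The other two theorems of [KSV]

Here we use one more published fact: if $J$ is a q.c.i. ideal of $R$, then $R$ is a complete intersection if and only if $R/J$ is [AHS, 7.6, 7.7].

**Proposition C** ([KSV, Theorem 1]). *Let $(R,\mathfrak m)$ be an artinian local ring that is not a complete intersection. If $\mathfrak m^3=0$, or if $\mathfrak m^4=0$ and $R$ is Gorenstein, then every q.c.i. ideal of $R$ is principal.*

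*Proof.* By Lemma 1, a non-principal q.c.i. ideal has the form $J=(0:d)$ with $d\in\mathfrak m^2$. In the first case $J=\mathfrak m$. In the second case $\mathfrak m^2\subseteq J$, so $\mathfrak m/J$ lies in the socle of $R/J\cong dR$, and this socle has length one.

In both cases $R/J$ has embedding dimension at most one. So $R/J$, and hence $R$, is a complete intersection. This is a contradiction. ∎

**Proposition D** ([KSV, Theorem 3], now including characteristic 2). *Let $k$ be algebraically closed, let $n\ge5$, and let $R$ be the quotient of $k[x_1,\dots,x_n]$ by $n$ general quadrics. Then $\mathfrak m$ is an embedded q.c.i. ideal that contains no nonzero principal q.c.i. ideal.*

*Proof.* The ring $R$ is an artinian complete intersection, so $\mathfrak m$ is q.c.i. and embedded [AHS, 2.2, 2.3].

In the projective space of quadrics, the products of two linear forms make up a closed set of dimension at most $2n-2$. For $n\ge5$ we have $(2n-2)+(n-1)<\binom{n+1}2-1$. So the span of $n$ general quadrics contains no nonzero such product.

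Write $R=Q/\mathfrak a$ with $Q=k[[x_1,\dots,x_n]]$. Suppose that $(f)\ne0$ is q.c.i. Write $(0:f)=(g)$, and lift $f,g$ to $F,G\in\mathfrak n$. Then $FG\in\mathfrak a$, and Lemma 2 gives $FG\notin\mathfrak n\mathfrak a=\mathfrak a\cap\mathfrak n^3$. So the quadratic part of $FG$ is a nonzero product of linear forms in the span of the quadrics. This is a contradiction. ∎
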